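\documentclass[10pt,conference]{IEEEtran}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\CDI}{\dot C_{\mathrm{DI}}}

\begin{document}

\title{Binary Codes for Deterministic Identification over Gaussian Channels: A Short Proof of the Capacity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\begin{abstract}
Colomer, Deppe, Boche and Winter recently used nested spherical codes to prove that the linearithmic capacity for deterministic identification (DI) over the Gaussian channel $\cG$ is $\CDI(\cG)=\frac12$. We give a short and elementary proof. Each layer of binary digits of a code word is taken from an ordinary error-correcting code, the pigeonhole principle fixes the $1$-norms of the partial sums, and the receiver correlates the output with each layer. One identity shows that these tests separate all code words. The code is universal and obeys a peak constraint. With small changes, the same argument determines the rate--reliability function up to an additive constant, and the DI capacity of every memoryless channel with a finite output alphabet.
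\end{abstract}

\section{Introduction}\label{sec:intro}
\subsection{Motivation and Background}
In the identification problem of Ahlswede and Dueck \cite{AD}, the receiver has one message in mind and must decide whether it is the one that was sent. If the encoder may not randomise, one speaks of \emph{deterministic identification (DI)}. Over the Gaussian channel $\cG$, the number $N$ of messages then grows \emph{linearithmically} with the block length $n$, that is, $\log N\sim\dot R\,n\log n$ \cite{SPBD,fading}.

For several years the best rate $\dot R$ was only known to lie between $\frac14$ and $\frac12$ \cite{fading,VDB}. The galaxy codes of Boche, Deppe, Mahmoodi and Omidi \cite{galaxy} raised the lower bound to $\frac38$. Colomer, Deppe, Boche and Winter \cite[Thm.~12 and Cor.~13]{Gauss} then proved that
\begin{equation}\label{eq:capacity}
\CDI(\cG)=\tfrac12 .
\end{equation}
Their codes have a large fixed number of layers, and both error probabilities are $O(\Phi(-\log n))$, with $\Phi$ the standard normal distribution function. In \cite{Bernoulli} they adapted the construction to the Bernoulli and Poisson channels, which gives another route to \eqref{eq:capacity}. Huffmann and Boche \cite{HB} obtain the value $\frac12$ for Gaussian noise with more general covariance. We have not examined their proof, and our comparisons below are with \cite{Gauss,Bernoulli}.

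In this paper we prove \eqref{eq:capacity} using only the greedy bound for binary codes and the pigeonhole principle for the code construction. The whole achievability proof consists of Lemma~\ref{lemma:gilbert} and Section~\ref{ssec:code}. It yields a single sequence of codes whose rate tends to $\frac12$, whose errors are smaller than those in \cite{Gauss}, and which does not depend on the channel parameters.

Two further results, new to our knowledge, follow from the same idea and are not needed for \eqref{eq:capacity}. Section~\ref{sec:RR} matches the rate--reliability converse of \cite{RR} up to an additive constant. Section~\ref{sec:finite} treats channels $W$ with finite output, for which \cite{finite} gives
\begin{equation}\label{eq:gap}
\tfrac14 d\leq\CDI(W)\leq\tfrac12 d
\end{equation}
in terms of a Minkowski dimension $d$. The upper bound was shown to be tight for a class of channels with $d=1$ in \cite{Bernoulli}. We show that it is always tight.

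\subsection{Problem setting and preliminaries}
Fix $P,\sigma>0$. An input to $n$ uses of the additive white Gaussian noise (AWGN) channel $\cG$ is a vector $u\in\RR^n$ with $\|u\|^2\leq nP$. The output is
\[
Y=u+\sigma Z,\qquad Z\sim\cN(0,I_n),
\]
and we write $\cG_u$ for its distribution.

\begin{definition}
An $(n,N,\lambda_1,\lambda_2)$ DI code consists of inputs $u_1,\dots,u_N$ and measurable sets $\cD_1,\dots,\cD_N$ of outputs such that, whenever $i\neq j$,
\[
\cG_{u_i}(\cD_i)\geq1-\lambda_1\quad\text{and}\quad\cG_{u_j}(\cD_i)\leq\lambda_2 .
\]
\end{definition}

Thus $\lambda_1$ bounds the probability of a \emph{missed} identification and $\lambda_2$ that of a \emph{false} one. A rate $\dot R$ is \emph{achievable} if there are codes for all large $n$ with $\lambda_1,\lambda_2\to0$ and $\liminf_n\frac{\log N}{n\log n}\geq\dot R$. The capacity $\CDI$ is the supremum of the achievable rates. The same definitions apply to other channels.

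Logarithms are to base $2$, and $h$ is the binary entropy function. We write $v(t)$ for the $t$-th entry of a vector $v$, and $\|v\|_1=\sum_t|v(t)|$. All that the achievability proof uses about the noise is that
\begin{equation}\label{eq:noise}
\ip{s}{Z}\sim\cN(0,n)\quad\text{for every }s\in\{\pm1\}^n .
\end{equation}

\subsection{Intuition for the new construction}
\noindent\textbf{Spherical layers.}
The codes of \cite{Gauss} draw their separation from curvature. If two points of a sphere of radius $r$ are at distance $\Delta$, their projections onto the radius through one of them differ by $\Delta^2/2r$. One sphere therefore resolves distances down to about $\sqrt r$, and finer resolution comes from inner spheres of radii about $n^{1/4},n^{1/8},\dots$. These disturb the tests of the outer layers. So each is placed in a subspace orthogonal to the path that leads to it, and the remaining disturbance is estimated by trigonometry.

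\medskip
\noindent\textbf{Binary layers.}
We use the $1$-norm instead. The correlation of a vector $w$ with its own sign pattern is $\|w\|_1$. If $w'$ has the same $1$-norm, its correlation with that pattern is smaller by $2|w'(t)|$ for each position $t$ at which the signs disagree. An error-correcting code supplies about $n/\log n$ such positions at almost no cost in rate, while the noise in the correlation has size only $\sqrt n$. Hence the letters can be spaced about $n^{-1/2}$ apart, and each carries about $\frac12\log n$ bits. The inner layers are part of $w$ and $w'$, so there is no disturbance to estimate.

\medskip
\noindent\textbf{Origin of the ingredients.}
Testing a layered code with one projection per layer is the idea of \cite{galaxy,Gauss}. Coding each binary digit separately is the multilevel coding of Leech and Sloane \cite{LS} and Imai and Hirakawa \cite{IH}. Keeping the most frequent value of a norm goes back to Behrend \cite{Behrend}, and DI code words of similar output entropy are used in \cite{finite}. Error-correcting codes were used to reach the rate $\frac14$ in \cite{VDB}. What we add is the observation that fixing the $1$-norms of the partial sums turns a multilevel code into an optimal DI code.

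\section{Preliminary results}
We recall two standard packing facts, with their proofs. The first is Gilbert's bound \cite{Gilbert}.

\begin{lemma}\label{lemma:gilbert}
For $0<\delta\leq\frac12$ there is a set $\cC\subset\{\pm1\}^n$ with $|\cC|\geq2^{n(1-h(\delta))}$, any two elements of which differ in at least $\delta n$ positions.
\end{lemma}
\begin{proof}
Take a maximal set with this distance property. The Hamming balls of radius $\delta n$ around its elements cover $\{\pm1\}^n$, and each has $\sum_{j\leq\delta n}\binom nj\leq2^{nh(\delta)}$ points.
\end{proof}

The second is the known converse; see \cite{VDB,RR}.

\begin{proposition}\label{prop:converse}
Let $\tau>0$. Every $(n,N,\lambda_1,\lambda_2)$ DI code for $\cG$ with $\lambda_1+\lambda_2\leq2\Phi(-\tau)$ satisfies
\[
N\leq\Bigl(1+\frac{\sqrt{nP}}{\sigma\tau}\Bigr)^n .
\]
\end{proposition}
\begin{proof}
The quantity $1-\cG_{u_i}(\cD)+\cG_{u_j}(\cD)$ is least when $\cD$ is the half-space of points closer to $u_i$ than to $u_j$. It then equals $2\Phi(-\|u_i-u_j\|/2\sigma)$. Hence $\|u_i-u_j\|\geq2\sigma\tau$ for $i\neq j$. The open balls of radius $\sigma\tau$ around the code words are thus disjoint, and they lie in a ball of radius $\sqrt{nP}+\sigma\tau$. Comparing volumes gives the bound.
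\end{proof}

\section{A short proof of the capacity theorem}\label{sec:main}
\subsection{Capacity-achieving code construction}\label{ssec:code}
For large $n$, choose the number of layers, the relative distance and the step size as
\begin{equation}\label{eq:parameters}
L=\Bigl\lfloor\log\frac{\sqrt n}{\log^4n}\Bigr\rfloor,\qquad
\delta=\frac1{\log n},\qquad
a=\frac{\log^3n}{\sqrt n},
\end{equation}
and let $\cC$ be the binary code of Lemma~\ref{lemma:gilbert}.

\medskip
\noindent\textbf{Encoding:}
To a tuple $c=(c_1,\dots,c_L)\in\cC^L$ associate the partial sums
\[
w_\ell=c_1+2c_2+\dots+2^{\ell-1}c_\ell,\qquad 1\leq\ell\leq L .
\]
The last term outweighs all the others together, so
\begin{equation}\label{eq:sign}
\operatorname{sign}w_\ell(t)=c_\ell(t)\quad\text{and}\quad1\leq|w_\ell(t)|<2^\ell .
\end{equation}
Call $(\|w_1\|_1,\dots,\|w_L\|_1)$ the \emph{profile} of $c$. Its entries are integers between $1$ and $n2^L$. By the pigeonhole principle, some profile is shared by a set $\cM$ of
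\begin{equation}\label{eq:size}
N\geq|\cC|^L/(n2^L)^L
\end{equation}
tuples. These are the messages, and $c\in\cM$ is sent as $u_c=a\,w_L$.

\medskip
\noindent\textbf{Decoding:}
To test for $c$, correlate with each of its layers:
\[
\cD_c=\{y\in\RR^n:\ip{c_\ell}{y-u_c}\geq-a\delta n\text{ for all }\ell\}.
\]

\begin{lemma}\label{lemma:key}
Let $c\neq c'$ be in $\cM$, and let $\ell$ be the largest index with $c_\ell\neq c'_\ell$. Then $\ip{c_\ell}{u_c-u_{c'}}\geq2a\delta n$.
\end{lemma}
\begin{proof}
The layers above $\ell$ cancel, so $u_c-u_{c'}=a(w_\ell-w'_\ell)$, where $w'_\ell$ is the partial sum of $c'$. By \eqref{eq:sign} and the equality of the profiles, $\ip{c_\ell}{w_\ell}=\|w_\ell\|_1=\|w'_\ell\|_1=\ip{c'_\ell}{w'_\ell}$. Therefore
\begin{equation}\label{eq:identity}
\ip{c_\ell}{w_\ell-w'_\ell}=\ip{c'_\ell-c_\ell}{w'_\ell}
=2\!\!\sum_{t:\,c_\ell(t)\neq c'_\ell(t)}\!\!|w'_\ell(t)| .
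\end{equation}
The sum has at least $\delta n$ terms, each at least $1$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\lambda=\Phi(-\log^2n/\sigma)$. For all sufficiently large $n$, the construction above is an $(n,N,L\lambda,\lambda)$ DI code with
\[
\log N\geq\tfrac12n\log n-O(n\log\log n).
\]
In particular, the rate $\dot R=\frac12$ is achievable.
\end{theorem}
\begin{proof}
Every letter has modulus at most $a2^L\leq1/\log n$, so the power constraint holds for large $n$.

Since $a\delta n=\sqrt n\log^2n$, \eqref{eq:noise} shows that each of the events $\sigma\ip{c_\ell}{Z}<-a\delta n$ and $\sigma\ip{c_\ell}{Z}\geq a\delta n$ has probability $\lambda$. If $c$ is sent, $Y\notin\cD_c$ requires the first event for one of the $L$ layers. If $c'\neq c$ is sent, $Y\in\cD_c$ requires the second event for the layer $\ell$ of Lemma~\ref{lemma:key}. The errors are thus at most $L\lambda$ and $\lambda$, and both tend to zero.

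Finally, \eqref{eq:size} and Lemma~\ref{lemma:gilbert} give
\[
\log N\geq nL-nLh(\delta)-L\log(n2^L).
\]
Here $L=\frac12\log n-O(\log\log n)$, the last term is $O(\log^2n)$, and $Lh(\delta)\leq L\delta\log(e/\delta)=O(\log\log n)$.
\end{proof}

\begin{corollary}\label{cor:capacity}
For all $P,\sigma>0$, we have $\CDI(\cG)=\frac12$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} gives the lower bound. Once the errors are small, Proposition~\ref{prop:converse} applies with $\tau=1$ and gives $\log N\leq\frac12n\log n+O(n)$.
\end{proof}

As $\Phi(-x)=e^{-(1/2+o(1))x^2}$ for $x\to\infty$, both errors in Theorem~\ref{thm:main} are eventually below $\Phi(-\log n)$. The error bounds of \cite[Thm.~12]{Gauss} are therefore met as well.

\subsection{Universality}
Neither $P$ nor $\sigma$ appears in the encoder or the decoder. Theorem~\ref{thm:main} thus already provides a capacity-achieving universal code, as in \cite[Thm.~14]{Gauss}. The code does not need Gaussian noise either.

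\begin{corollary}\label{cor:universal}
Let $I\subset\RR$ be a non-empty open interval. Suppose that, for all $n$, every $u\in I^n$ is an admissible input to a channel whose output has mean $u$ and covariance matrix at most $\sigma^2I_n$. Then the rate $\frac12$ is achievable.
\end{corollary}
\begin{proof}
Add a fixed point of $I$ to every letter, and translate the decoding sets accordingly. For large $n$ the words lie in $I^n$. Each correlation has variance at most $\sigma^2n$, so by Chebyshev's inequality the proof of Theorem~\ref{thm:main} holds with $\lambda=\sigma^2/\log^4n$. We still have $L\lambda\to0$.
\end{proof}

This covers correlated noise with bounded covariance, as well as the achievability results of \cite{Bernoulli} for the Bernoulli and Poisson channels.

\section{Rate-reliability tradeoff}\label{sec:RR}
Let $N^*(n,\tau)$ be the largest size of a DI code for $\cG$ with both errors at most $\Phi(-\tau)$. In \cite[Thm.~15]{Gauss} the converse is matched to first order, with an additive loss that grows with the number of layers. We can make the loss constant by spacing the higher layers slightly further apart and protecting them with weaker codes.

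\begin{theorem}\label{thm:RR}
There is an absolute constant $\kappa$ such that, for all $n\geq n_0(P/\sigma^2)$ and all $\tau\geq1$,
\[
\log(1+\rho)-\kappa\leq\frac1n\log N^*(n,\tau)\leq\log(1+\rho),
\]
where $\rho=\sqrt{nP}/(\sigma\tau)$.
\end{theorem}
\begin{proof}
The upper bound is Proposition~\ref{prop:converse}. For the lower bound, put $\delta_\ell=1/(2\ell^2)$ and $\kappa=9+\sum_{\ell\geq1}h(\delta_\ell)<\infty$. If $\rho<208$, a single code word suffices. Otherwise let
\[
L=\lfloor\log(\rho/104)\rfloor\geq1,\qquad a=4\sigma\tau/\sqrt n .
\]
Take $c_\ell$ from the code of Lemma~\ref{lemma:gilbert} with relative distance $\delta_\ell$, and set
\[
w_\ell=\sum_{k\leq\ell}b_kc_k,\qquad\text{where}\quad b_\ell=\ell^3+\sum_{k<\ell}b_k .
\]
The entries of $w_\ell$ are integers with the signs of $c_\ell$. Their moduli lie between $\ell^3$ and $B_\ell=\sum_{k\leq\ell}b_k$. From $B_\ell=2B_{\ell-1}+\ell^3$ we get
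\[
B_L\leq2^L\sum_{\ell\geq1}\ell^32^{-\ell}=26\cdot2^L\leq\rho/4 .
\]
So the words $u_c=aw_L$ have letters of modulus at most $\sqrt P$, and there are at most $(n\rho)^L$ profiles. Keep the most frequent one.

For distinct messages $c,c'$, identity \eqref{eq:identity} now gives $\ip{c_\ell}{u_c-u_{c'}}\geq2a\delta_\ell n\ell^3=a\ell n$ at the highest layer where they differ. Accept $c$ when $\ip{c_\ell}{y-u_c}\geq-a\ell n/2$ for all $\ell$. As before, both errors are at most $\sum_{\ell\geq1}\Phi(-2\ell\tau)$. Shifting the Gaussian density shows that $\Phi(-\tau-s)\leq e^{-\tau s}\Phi(-\tau)$ for $s\geq0$. Since $\tau\geq1$, the errors are at most
\[
\Phi(-\tau)\sum_{\ell\geq1}e^{-(2\ell-1)}<\Phi(-\tau).
\]

The size of the code satisfies
\[
\frac1n\log N\geq L-\sum_{\ell\geq1}h(\delta_\ell)-\frac Ln\log(n\rho).
\]
Here $L\geq\log(\rho/208)\geq\log(1+\rho)-8$. Because $\rho\leq\sqrt{nP}/\sigma$, the last term is at most $1$ for $n\geq n_0(P/\sigma^2)$.
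\end{proof}

For fixed errors $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2<1$, Theorem~\ref{thm:RR} and Proposition~\ref{prop:converse} show that the largest code has
\[
\log N=\tfrac12n\log n+O(n).
\]
If instead both errors are $2^{-nE}=\Phi(-\tau)$ with $E\geq3/n$, then $\tau\geq1$ and $\tau^2$ is within an absolute factor of $nE$. The optimal linear rate is then $\frac12\log\bigl(1+\frac P{\sigma^2E}\bigr)+O(1)$, uniformly in $E$.

\section{Channels with finite output}\label{sec:finite}
Let $W:\cX\to\cY$ be a memoryless channel with $|\cY|=m<\infty$ and an arbitrary input alphabet. Let $\Pi_\epsilon$ be the largest number of inputs $x$ whose vectors $(\sqrt{W(y|x)})_{y\in\cY}$ are pairwise at least $2\epsilon$ apart in the maximum norm. Then
\[
d=\liminf_{\epsilon\to0}\frac{\log\Pi_\epsilon}{\log(1/\epsilon)}
\]
is the lower Minkowski dimension of the set of these vectors; it does not depend on the choice of norm. This is the dimension for which \eqref{eq:gap} is proved in \cite{finite}.

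\begin{theorem}\label{thm:finite}
$\CDI(W)=\frac12d$.
\end{theorem}
\begin{proof}
By \eqref{eq:gap}, only achievability has to be shown. Take $L$, $\delta$ and $\cC$ as in Section~\ref{ssec:code}, and put $\epsilon=2^{-L}$.

\emph{The alphabet.} Start from $\Pi_\epsilon\geq2^{(d-o(1))L}$ inputs separated as above. For each of them and each $y$, let $j_y$ be the largest $j\in\{0,\dots,L\}$ with $\sqrt{W(y|x)}\leq2^{-j}$. Put
\[
\mu_y(x)=2^{j_y}W(y|x)\in[0,1],
\]
and choose $\theta_y\in\{0,1\}$ so that $2^L\mu_y(x)-\theta_y$ is within $\frac12$ of an odd integer of modulus less than $2^L$. Keep a set $\cS$ of at least $\Pi_\epsilon/(2L+2)^m$ inputs that share all the $j_y$ and $\theta_y$. On input $x\in\cS$, the statistic $f_y$ that equals $2^{j_y}$ if the output is $y$, and $0$ otherwise, has mean $\mu_y(x)$ and variance at most $1$.

Every odd integer of modulus less than $2^L$ has a signed binary expansion, so we can write
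\[
2^L\mu_y(x)-\theta_y=e_y(x)+\sum_{\ell=1}^L2^{\ell-1}c_{y,\ell}(x),
\]
with $|e_y(x)|\leq\frac12$ and $c_{y,\ell}(x)=\pm1$. These signs determine $x\in\cS$. Indeed, for $x\neq x'$ there is a $y$ such that $\sqrt{W(y|x)}$ and $\sqrt{W(y|x')}$ differ by at least $2\epsilon$. This forces $j_y<L$, so the sum of the two roots exceeds $2^{-j_y}$. Hence $|\mu_y(x)-\mu_y(x')|\geq2\epsilon$, whereas equal signs would make this difference at most $\epsilon$.

\emph{The code.} Apply all these maps letter by letter. A word $u\in\cS^n$ then has layers $c_{y,\ell}\in\{\pm1\}^n$ and partial sums $w_{y,\ell}=e_y+\sum_{k\leq\ell}2^{k-1}c_{y,k}$. The entries of $w_{y,\ell}$ have the signs of $c_{y,\ell}$ and moduli in $[\frac12,2^L]$.

Obtain $mL$ codes $\cC_{y,\ell}$ by multiplying $\cC$ entrywise by independent uniform sign vectors. A given word has $c_{y,\ell}\in\cC_{y,\ell}$ for all $y,\ell$ with probability at least $2^{-nmLh(\delta)}$. Fix the codes so that at least this fraction of $\cS^n$ has the property. Among these words, keep those with the most frequent profile $(\lfloor\|w_{y,\ell}\|_1\rfloor)_{y,\ell}$. There are at most $(n2^L+1)^{mL}$ profiles, so
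\[
\log N\geq n\log|\cS|-O(n\log\log n)\geq\bigl(\tfrac d2-o(1)\bigr)n\log n .
\]

\emph{The errors.} Given code words $u\neq u'$, pick a $y$ for which some layer differs, and let $\ell$ be the highest such layer. The norms $\|w_{y,\ell}\|_1$ and $\|w'_{y,\ell}\|_1$ differ by less than $1$, so the computation in \eqref{eq:identity} gives
\[
2^L\ip{c_{y,\ell}}{\mu_y(u)-\mu_y(u')}
=\ip{c_{y,\ell}}{w_{y,\ell}-w'_{y,\ell}}\geq\delta n-1 .
\]
For large $n$, it follows that $\ip{c_{y,\ell}}{\mu_y(u)-\mu_y(u')}\geq2T$, where $T=\frac14\sqrt n\log^3n$. On output $Y\in\cY^n$, accept $u$ when
\[
\ip{c_{y,\ell}}{f_y(Y)-\mu_y(u)}\geq-T\quad\text{for all }y,\ell .
\]
Whichever code word is sent, each of these $mL$ statistics has variance at most $n$. By Chebyshev's inequality, both errors are at most $mLn/T^2=16mL/\log^6n\to0$.
\end{proof}

\section{Conclusions}
We have shown that a multilevel binary code, restricted to its most frequent profile, attains the DI capacity of the Gaussian channel. The spherical packings, orthogonal subspaces and angle estimates of \cite{Gauss} are replaced by the identity \eqref{eq:identity}. The receiver performs about $\frac12\log n$ tests, where \cite{Gauss} needs only a constant number for each rate below $\frac12$, but each test is just a signed sum of the outputs.

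Two questions are left open here. The greedy and pigeonhole steps do not provide an efficient way of indexing the messages, so it would be useful to have an explicit version of the code. Also, Theorem~\ref{thm:RR} shows that $\log N-\frac12n\log n$ is $O(n)$ for the best codes with fixed errors, but it does not determine the coefficient of this term.

\end{document}
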